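\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\p{\partial}
\def\cE{\mathcal{E}} \def\cJ{\mathcal{J}} \def\cK{\mathcal{K}}
\def\cL{\mathcal{L}} \def\cN{\mathcal{N}} \def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}} \def\fs{\mathfrak{s}}
\def\Div{{\rm div}\,} \def\vol{{\rm vol}}

\title{\large\bf Uniqueness of the conserved charges of gravity theories with
$p$-form gauge fields and their invariance under consistent Kaluza-Klein
reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we ask whether a consistent Kaluza-Klein reduction preserves
the charges of the off-shell generalized Abbott-Deser-Tekin (ADT) formalism.
We first show that it does for circle and torus reductions of any covariant
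Lagrangian, with arbitrary matter fields and higher curvature terms. This
settles the problems on such reductions left open by Peng. Next, we prove a
uniqueness theorem for Einstein gravity in $D\geq4$ dimensions coupled to
scalars, Yang-Mills fields and $p$-form potentials with $p\leq D-3$. Every
local rule that assigns conserved surface integrals to exact symmetries gives
a single constant times the ADT charge, up to the choice of closed gauge
parameters for the potentials with $p\geq2$. In this sense, every local
consistent reduction to such a theory preserves mass, angular momenta and
electric charges, even if it is consistent only at the level of the field
equations. Finally, we prove that the charges of $SO(8)$ gauged supergravity
equal those of its uplift on $S^7$ for every solution with a Killing symmetry,
we do the same for the $SO(6)$ reduction on $S^5$, and we show that the
general statement is false for $D=3$.
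\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Mass, angular momentum and electric charge are the quantities through which a
solution of a gravity theory enters black hole thermodynamics and holography.
Many solutions are found in four or five dimensions and then lifted to ten or
eleven. Each charge then has two definitions, one on either side of a
Kaluza-Klein reduction, and one needs to know whether they agree.

A standard definition is that of Abbott, Deser and Tekin (ADT) \cite{AD,DT}.
It was extended off shell by Kim, Kulkarni and Yi \cite{KKY}, and to theories
with matter in \cite{HJPY}. For exact symmetries it agrees with the
definitions of Iyer and Wald \cite{IW} and of Barnich and Brandt \cite{BB}.
It is also known that, on one fixed background, every conserved surface
integral of the linearized theory is the charge of some symmetry of that
background \cite{BBH,AT,BB}. This does not say which symmetry belongs to a
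given integral, nor how the answer changes with the background.

The behaviour of the off-shell ADT charges under reduction was studied by Peng
\cite{Peng}. By explicit computation, he proved invariance under reduction on
a circle for Einstein gravity, alone or coupled to scalars and a single
$p$-form. He conjectured the same for Lagrangians with many $p$-forms and for
tori, and he left open the case of arbitrary matter and higher curvature
terms. He also raised the general question of whether consistent reductions
give consistent charges. Circle reductions of particular theories have been
examined with other charges in \cite{ARZ,GMOZ,BCGMO}, and recently in the
presence of Chern-Simons terms in \cite{Ma}. Beyond circles, the closest work
known to us is that of Suryanarayana and Wapler \cite{SW}. They compared the
Noether-Wald charges of minimal five-dimensional gauged supergravity with
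those of its uplift on $S^5$. They found agreement for Killing vectors tangent
to the integration surface, and extra terms otherwise. All of these works
substitute a specific ansatz into a specific formula.

The general question has a difficulty that is absent for a circle. A reduction
is consistent when the lower-dimensional field equations imply the
higher-dimensional ones. This is a statement about solutions, whereas charges
are defined by Lagrangians. For sphere reductions, substituting the ansatz
into the Lagrangian can give a wrong potential and even a wrong sign for a
kinetic term. Thus nothing obviously prevents the uplifted mass from being a
solution-dependent mixture of the lower-dimensional charges. We shall see that
mixing does occur in reductions to three dimensions.

The main purpose of the present work is to prove that it does not occur in
reductions to Einstein-matter theories in $D\geq4$ dimensions. We show that
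these theories have essentially only one local conserved surface charge. The
higher-dimensional charge, integrated over the internal space, must then be
that one, up to a constant which is the ratio of the two Newton constants. The
argument uses neither the form of the higher-dimensional Lagrangian nor any
isometry of the internal space.

The paper proceeds as follows. Section \ref{secADT} recalls the off-shell ADT
formalism. Section \ref{secLag} treats reductions that can be performed in the
Lagrangian, including those considered in \cite{Peng}. The uniqueness theorem
is proved in section \ref{secUni} and applied to consistent reductions in
section \ref{secCon}. Section \ref{secEx} contains the reductions on $S^7$ and
$S^5$ and the counterexample for $D=3$, and section \ref{secEnd} our
conclusions. Three appendices prove the technical statements used in the text.

\section{The off-shell generalized ADT currents and conserved charges of
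gravity theories with arbitrary matter fields}\label{secADT}

In this section, we put the construction of \cite{KKY,HJPY,BB} into the form
needed later. Spacetime is a connected oriented $D$-manifold $M$. The fields
$\psi$, including the metric, are sections of a fixed bundle. The gauge
parameters $\epsilon=(\xi,\lambda)$ are sections of a vector bundle, where
$\xi$ is a vector field and $\lambda$ stands for the internal parameters. In a
local trivialization they act by
\be
\delta_\epsilon\psi=\xi^\mu\p_\mu\psi+v(\psi,\epsilon,\p\epsilon)\,,
\label{gauge}
\ee
with $v$ linear in $\epsilon$. We call $\epsilon$ a \emph{Killing parameter}
of $\psi$ if $\delta_\epsilon\psi=0$. An expression is \emph{local} if it
depends smoothly on the point and on finitely many derivatives of its
arguments there. Variations $h=\delta\psi$ are taken at fixed $\epsilon$. They
are globally defined, so magnetic charges may be present but are not varied.

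Let $L$ be a local Lagrangian $D$-form, invariant under (\ref{gauge}) up to an
exact form. We write
\be
\delta L=\cE\cdot h+d\Theta(h)\,,\qquad \cE'(h)=\delta\cE\,.
\ee
A \emph{source} is any quantity $s$ with the index structure of $\cE$. One
integration by parts gives
\be
s\cdot\delta_\epsilon\psi=\epsilon\cdot\cN(s)+dS(\epsilon,s)\,,
\label{defS}
\ee
where $S$ contains no derivatives of $\epsilon$ or $s$. The generalized
Bianchi identities are $\cN(\cE)=0$, so $\cE\cdot\delta_\epsilon\psi$ is
exact and its Euler-Lagrange derivative vanishes. Since $\cE'$ is formally
self-adjoint, this says
\be
\cE'(\delta_\epsilon\psi)=\p_\mu(\xi^\mu\cE)
-\Big(\frac{\p v}{\p\psi}\Big)^{T}\cE\,.
\label{covE}
\ee
The off-shell ADT current is the $(D-1)$-form
\be
\cJ[\epsilon;h]=\delta\big[S(\epsilon,\cE)\big]-i_\xi(\cE\cdot h)\,.
\label{defJ}
\ee
By (\ref{defS}) and (\ref{covE}),
$d\cJ=\cE'(h)\cdot\delta_\epsilon\psi-\cE'(\delta_\epsilon\psi)\cdot h$.
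For a Killing parameter, $\cJ$ is therefore closed for every $h$.

We shall use the algebraic Poincar\'e lemma \cite{Wald,BB} in the following
form. Consider $q$-forms $\alpha(h)$ given by linear differential operators
acting on an arbitrary section $h$ of a vector bundle. There is an operation
$I$, linear and local in the coefficients of $\alpha$, such that
\be
\alpha=dI\alpha+Id\alpha\qquad(q<D)\,.
\label{poinc}
\ee
The usual coordinate formula for $I$ becomes global on decomposing $h$ with a
partition of unity. In particular, if $\alpha(h)$ is closed for all $h$, it is
globally exact.

The off-shell ADT potential is $\cQ[\epsilon;h]=I\cJ[\epsilon;h]$. For a
Killing parameter it obeys $d\cQ=\cJ$, and by (\ref{poinc}) this fixes it up
to an exact form. For a covariant Lagrangian one may therefore take
$\cQ=\delta K_\epsilon-i_\xi\Theta$, with $K_\epsilon$ the Noether potential.
Up to normalization, this is the Hodge dual of the potential in
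\cite{KKY,HJPY,Peng}. If $\psi$ is a solution, then
\be
d\cQ[\epsilon;h]=S\big(\epsilon,\cE'(h)\big)\qquad\mbox{for all }h\,.
\label{dQ}
\ee
Given a path of solutions $\psi_t$ with Killing parameters $\epsilon_t$, and a
closed oriented $(D-2)$-surface $\Sigma$, the conserved charge is
\be
Q[\epsilon]=\frac{1}{16\pi G}\int_0^1dt\oint_\Sigma
\cQ[\epsilon_t;\p_t\psi_t]\,.
\label{charge}
\ee

\section{Conserved charges under Kaluza-Klein reduction of an arbitrary
Lagrangian}\label{secLag}

In this section, we treat reductions for which the lower-dimensional
Lagrangian is obtained by substitution. Higher-dimensional quantities carry a
hat. Let $\pi:\hat M\to M$ be an oriented fibre bundle whose fibre $Y$ is a
closed $n$-manifold. Integration over the fibre satisfies
\be
d\pi_*=\pi_*d\,,\qquad
\pi_*(\pi^*\alpha\wedge\beta)=\alpha\wedge\pi_*\beta\,,\qquad
\pi_*i_{\hat\xi}=i_\xi\pi_*\,,
\label{fibre}
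\ee
where $\hat\xi$ is any vector field that projects to $\xi$. The use of such
chain maps in symmetry reduction is developed in \cite{AF}.

An ansatz expresses $\hat\psi$ in terms of $\psi$, and $\hat\epsilon$ linearly
in terms of $\epsilon$. It may depend on the point of $Y$. We write $\hat h$
for the variation of $\hat\psi$ induced by $h$. In this section only, we make
three assumptions.
\begin{itemize}
\item[(L1)] $\hat\psi$ contains no derivatives of $\psi$. The parameter
$\hat\epsilon$ is independent of $\psi$ and contains no derivatives of
$\epsilon$, and $\hat\xi$ projects to $\xi$.
\item[(L2)] If $h=\delta_\epsilon\psi$, then
$\hat h=\delta_{\hat\epsilon}\hat\psi$.
\item[(L3)] $\pi_*\hat L=cL$ up to an exact form, for a constant $c$.
\end{itemize}

Varying (L3) shows that $\pi_*(\hat\cE\cdot\hat h)$ and $c\,\cE\cdot h$ have
the same integral for every $h$ of compact support. Neither contains
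derivatives of $h$, so
\be
\pi_*(\hat\cE\cdot\hat h)=c\,\cE\cdot h\,.
\label{redE}
\ee
Put $h=\delta_\epsilon\psi$ and use (L2) and (\ref{defS}). It follows that
$\pi_*\hat S(\hat\epsilon,\hat\cE)-cS(\epsilon,\cE)$ is closed for every
$\epsilon$. This form contains no derivatives of $\epsilon$, so its own
coefficients appear as those of $\p_\mu\epsilon$ in its exterior derivative.
Hence
\be
\pi_*\hat S(\hat\epsilon,\hat\cE)=cS(\epsilon,\cE)\,.
\label{redS}
\ee
Inserting (\ref{redE}) and the variation of (\ref{redS}) into (\ref{defJ})
gives $\pi_*\hat\cJ=c\cJ$. If $\epsilon$ is a Killing parameter, so is
$\hat\epsilon$. Then $\pi_*\hat\cQ-c\cQ$ is closed for every $h$, and hence
exact. We have proved the following statement.

\begin{theorem}\label{thLag}
Let $\hat L$ be any Lagrangian of section \ref{secADT}, and assume (L1)--(L3).
Then $\pi_*\hat\cJ=c\cJ$ off shell. For every Killing parameter,
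$\pi_*\hat\cQ=c\cQ$ off shell, up to an exact form. With $\hat G=cG$, the
charge on $\pi^{-1}(\Sigma)$ equals the charge on $\Sigma$.
\end{theorem}

The hypotheses hold for the reduction on a torus $T^n$ of every covariant
Lagrangian of tensor fields, with any number of derivatives. There $\psi$
parametrizes the components of fields independent of the torus coordinates
$z^I$. The lift is $\hat\xi=\xi+\lambda^I(x)\p/\p z^I$, and $c$ is the
coordinate volume of the torus. This proves the conjectures of \cite{Peng} on
many $p$-forms and on tori, and covers arbitrary matter and higher curvature
terms. Taking $\xi=0$ and $\lambda^I$ constant identifies the momenta along
the torus with the Kaluza-Klein electric charges.

\section{Uniqueness of the conserved charges of gravity theories with scalar
fields and $p$-form potentials}\label{secUni}

In this section, we prove the uniqueness theorem that will replace
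(L1)--(L3). Let $D\geq4$. The fields are a Lorentzian metric, scalars
$\phi^i$ with values in a connected manifold, and potentials $A^a$ of degrees
$1\leq p_a\leq D-3$. The one-forms among them, written $A^I$, form a
Yang-Mills connection, possibly abelian. The Lagrangian is
\be
\begin{split}
L&=(R-V)*1-\frac12X_{ij}\,\mathcal{D}\phi^i\wedge*\mathcal{D}\phi^j
-\frac12\sum_{p_a=p_b}\gamma_{ab}\,F^a\wedge*F^b+L_{\rm top}\,,\\
\mathcal{D}\phi^i&=d\phi^i-A^Ik_I^i\,,\qquad
F^a=dA^a+\sum_{p_b<p_a}dA^b\wedge U^a_b+U^a\,.
\end{split}
\label{Lag}
\ee
Here $V$, $X_{ij}$, $\gamma_{ab}$ and $k^i_I$ are smooth functions of the
scalars, and $X$ and $\gamma$ are symmetric and invertible. The forms $U^a_b$
and $U^a$ are wedge polynomials in the potentials. The term $L_{\rm top}$ is a
wedge polynomial in $A^a$, $dA^a$ and $d\phi^i$ with scalar-dependent
coefficients, and includes Chern-Simons terms. We assume that $L$ is
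invariant, up to an exact form, under diffeomorphisms and under
\be
\begin{split}
\delta_\lambda\phi^i&=\lambda^Ik^i_I\,,\qquad
\delta_\lambda A^I=d\lambda^I+f^I{}_{JK}A^J\lambda^K\,,\\
\delta_\lambda A^a&=d\lambda^a+\sum_{p_b<p_a}d\lambda^b\wedge W^a_b
\qquad(p_a\geq2)\,,
\end{split}
\label{internal}
\ee
where the $W^a_b$ are also wedge polynomials in the potentials.

An equation holds \emph{formally} at a point if it holds to all orders in the
Taylor expansion there. We call a globally defined local $(D-2)$-form
$\cK[\epsilon;h]$, bilinear in $\epsilon$ and $h$, \emph{admissible} if
$d\cK$ vanishes at every point where
\be
\cE=0\,,\qquad\delta_\epsilon\psi=0\,,\qquad\cE'(h)=0
\label{three}
\ee
hold formally. In other words, $\cK$ is closed as a consequence of these
equations and their derivatives. It may depend on any number of derivatives of
$\psi$, and it need not be covariant or polynomial. Our goal is to find the
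surface integrals of all admissible forms.

We need some facts about Taylor polynomials, or jets, of solutions. Let
$\cR^r$ be the set of $r$-jets of $\psi$ at which $\cE$ and its derivatives of
order at most $r-2$ vanish. Next, fix a parameter $\epsilon$ on a coordinate
ball in which $\xi=\p/\p x^D$. Let $\cR^r_\epsilon$ consist of the jets in
$\cR^r$ over this ball at which $\delta_\epsilon\psi$ and its derivatives of
order at most $r-1$ also vanish. A smooth function on $\cR^r$ or
$\cR^r_\epsilon$ is said to have \emph{order} $r$, and a function of $x$ alone
has order $-1$. Appendices \ref{appA} and \ref{appB} prove the following.
\begin{itemize}
\item[(F1)] $\cR^r$ and $\cR^r_\epsilon$ are manifolds, and each of their
points extends to a formal solution of the defining equations. The values of
the fields at a point are unconstrained. The total derivative $\p_\mu f$ of a
function of order $r$ is well defined and has order $r+1$. The jets of formal
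solutions of $\cE'(h)=0$ are tangent to $\cR^r$.
\item[(F2)] At a formal solution, let $\cE'_j$ be the map induced by $\cE'$
from $(j+2)$-jets of $h$ to $j$-jets of sources. Let $\cN_j$ be the map
induced by $\cN$ on $j$-jets of sources. Both have constant rank, and
${\rm im}\,\cE'_j=\ker\cN_j$. Every element of $\ker\cE'_j$ extends to a
formal solution of $\cE'(h)=0$.
\item[(F3)] On either $\cR$ or $\cR_\epsilon$, if $f$ and all $\p_\mu f$ have
order $r\geq0$, then $f$ has order $r-1$.
\end{itemize}

\paragraph{First step: $\cK$ is the ADT potential of a local Killing
parameter.}
On a fixed background this is the result of \cite{BBH,AT,BB}. We derive it
again because we need smooth and local dependence on the background.

Choose $j$ so that $d\cK$ contains at most $j+2$ derivatives of $h$, and
choose auxiliary scalar products on the jet bundles. By (F2), the
Moore-Penrose inverses $(\cE'_j)^+$ and $(\cN_{j+1})^+$ are smooth on $\cR^r$
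for large $r$. For arbitrary $\epsilon$, define linear differential operators
$\Lambda$ and $\Xi$, and integrate the second by parts:
\be
\Lambda=d\cK\circ(\cE'_j)^+\,,\qquad
\Xi=d\Lambda\circ(\cN_{j+1})^+\,,\qquad
\Xi(t)=-Z\cdot t+dB(t)\,.
\ee
This defines a gauge parameter $Z=Z[\epsilon]$. It is a smooth function on
some $\cR^r$ and is linear in finitely many derivatives of $\epsilon$.

Now let $\epsilon$ be a Killing parameter. The identities in this paragraph
hold on any smooth solution, and also as identities between functions on
$\cR_\epsilon$. By admissibility and (F2), $d\cK$ annihilates $\ker\cE'_j$.
Therefore
\be
d\cK[\epsilon;h]=\Lambda\big(\cE'(h)\big)\qquad\mbox{for all }h\,.
\label{dK}
\ee
Applying $d$, we see that $d\Lambda$ annihilates
${\rm im}\,\cE'_{j+1}=\ker\cN_{j+1}$. Hence $d\Lambda(s)=\Xi(\cN(s))$ for all
$s$. Together with (\ref{defS}), this gives
\be
d\big[\Lambda(s)-B(\cN(s))-S(Z,s)\big]=-s\cdot\delta_Z\psi\,.
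\label{bracket}
\ee
The Euler-Lagrange derivative with respect to $s$ then yields
\be
\delta_Z\psi=0\,.
\label{ZKill}
\ee

On a smooth solution, the bracket in (\ref{bracket}) is thus closed for all
$s$. By (\ref{poinc}) it equals $dC(s)$ for a linear differential operator
$C$. Put $s=\cE'(h)$, for which $\cN(s)=0$. Equations (\ref{dQ}) and
(\ref{dK}) show that $\cK[\epsilon;h]-\cQ[Z;h]-C(\cE'(h))$ is closed for all
$h$, and hence exact. Consequently,
\be
\oint_\Sigma\cK[\epsilon;h]=\oint_\Sigma\cQ\big[Z[\epsilon];h\big]
\qquad\mbox{if }\cE'(h)=0\,.
\label{KZ}
\ee

\paragraph{Second step: the vector part of $Z$.}
We now solve (\ref{ZKill}) on $\cR_\epsilon$ by examining its highest
derivatives, as is done in the classification of generalized symmetries
\cite{ATsym}. Let $\zeta$ be the vector part of $Z[\epsilon]$. It satisfies
\be
\zeta^\rho\p_\rho g_{\mu\nu}+g_{\rho\nu}\p_\mu\zeta^\rho
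+g_{\mu\rho}\p_\nu\zeta^\rho=0\,.
\label{Kill}
\ee
Differentiation gives $\cL_\zeta\Gamma^\rho_{\mu\nu}=0$. This expresses
$\p_\mu\p_\nu\zeta^\rho$ through $\zeta$, $\p\zeta$ and functions of order
$2$. So if the collection $(\zeta,\p\zeta)$ has order $r\geq2$, its
derivatives also have order $r$, and (F3) lowers its order to $r-1$. It
follows that $\zeta$ and $\p\zeta$ have order $1$. One more use of (F3) shows
that $\zeta$ has order $0$, that is, $\zeta=\zeta(x,\psi)$.

On $\cR^1_\epsilon$ we are free to shift $\p_\rho g_{\mu\nu}$ by
$q_\rho u_{\mu\nu}$, for any symmetric $u$ and any covector $q$ with
$q\cdot\xi=0$. Equation (\ref{Kill}) must remain true, so
\be
(q\cdot\zeta)\,u_{\mu\nu}+q_\mu b_\nu+q_\nu b_\mu=0\,,\qquad
b_\nu=g_{\nu\rho}\,u_{\alpha\beta}\frac{\p\zeta^\rho}{\p g_{\alpha\beta}}\,.
\ee
The last two terms form a matrix of rank at most two. Taking $u$ invertible
gives $q\cdot\zeta=0$, and hence $\zeta=f\xi$ for a function $f$. Since
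$\cL_\xi g=0$, equation (\ref{Kill}) becomes $\xi_{(\mu}\p_{\nu)}f=0$, so
$\p_\nu f=0$. By (F3), $f$ is independent of the fields. It is therefore a
constant $c_\epsilon$.

Any vector field can be straightened near a point where it is nonzero. We have
thus attached a number $c_\epsilon(x)$ to every parameter $\epsilon$ and every
point with $\xi(x)\neq0$. It is locally constant in $x$ and depends only on
the germ of $\epsilon$ at $x$. Take any two such germs, at distinct points of
a coordinate ball. Since $\mathbb{R}^D\setminus\{0\}$ is connected, there is a
single parameter that has both germs and whose vector part is nonzero along
the segment between the points. The two numbers are therefore equal. Germs at
the same point are compared through a third one. As $M$ is connected,
$c_\epsilon(x)$ is one constant $c$.

\paragraph{Third step: the internal part of $Z$.}
Put $\eta[\epsilon]=Z[\epsilon]-c\epsilon$. On $\cR_\epsilon$ this is a
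Killing parameter with no vector part, so
\be
\p_\mu\eta^I=-f^I{}_{JK}A^J_\mu\eta^K\,.
\ee
If $\eta^I$ has order $r\geq0$, so does the right-hand side. By (F3), $\eta^I$
is a function of $x$ alone. Evaluating at jets with $A^J_\mu=0$ shows that it
is constant. The interpolation argument just used, in a fixed trivialization,
shows that this constant is independent of $\epsilon$. But
$\eta[2\epsilon]=2\eta[\epsilon]$, so $\eta^I=0$. The second line of
(\ref{internal}) now gives $d\eta^a=0$ for $p_a\geq2$, by induction on the
degree.

Finally, consider a smooth solution with a Killing parameter $\epsilon_1$
whose vector part is not identically zero. We call such a solution
\emph{symmetric}. A nonzero Killing vector is nonzero on a dense set, so by
continuity the conclusions above hold for $\eta[\epsilon_1]$ everywhere. If
$\epsilon$ is a Killing parameter of the same solution with $\xi\equiv0$, they
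hold for $\eta[\epsilon]=\eta[\epsilon+\epsilon_1]-\eta[\epsilon_1]$. With
(\ref{KZ}), we arrive at the uniqueness theorem.

\begin{theorem}\label{thUni}
For every admissible form $\cK$ of the theory (\ref{Lag}) there is a constant
$c$ with the following property. For every symmetric solution, each of its
Killing parameters $\epsilon$, every solution $h$ of the linearized equations
and every closed $\Sigma$,
\be
\oint_\Sigma\cK[\epsilon;h]=c\oint_\Sigma\cQ[\epsilon;h]
+\oint_\Sigma\cQ\big[\eta[\epsilon];h\big]\,.
\label{unique}
\ee
The only nonzero components of $\eta[\epsilon]$ are closed gauge parameters of
the potentials with $p_a\geq2$. The last term is absent if there are no such
potentials, which is always the case for $D=4$.
\end{theorem}

Let us make two comments. First, the auxiliary scalar products can be taken
Euclidean over one coordinate ball, and $c$ can be read off there. So $c$
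depends only on the local expression for $\cK$, and not on the topology of $M$
or of the bundles.

Second, the last term of (\ref{unique}) reflects an ambiguity already present
in the charge of a Killing vector, since the Killing condition fixes
$\lambda^a$ only up to a closed form. Suppose that $\Sigma$ lies in one gauge
patch and that $H^{p_a-1}(\Sigma,\mathbb{R})=0$ for all $p_a\geq2$, as for a
sphere. Then this term vanishes. Indeed, $\eta^b=d\nu^b$ near $\Sigma$.
Writing the gauge field equations as forms, we have
$S(\eta,\cE)=\sum_b\eta^b\wedge\tilde\cE_b$, where
$\tilde\cE_b=\cE_b+\sum_aW^a_b\wedge\cE_a$ is closed by the Bianchi identity.
So $\cQ[\eta;h]=\sum_b\nu^b\wedge\delta\tilde\cE_b$ up to an exact form, and
this is zero on linearized solutions.

\section{Properties of the conserved charges under consistent Kaluza-Klein
reductions}\label{secCon}

In this section, we drop (L1)--(L3). The lower-dimensional theory is of the
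form (\ref{Lag}), and $\hat L$ is any Lagrangian of section \ref{secADT}. The
ansatz is only required to be local. That is, $\hat\psi(x,y)$ and
$\hat\epsilon(x,y)$ depend smoothly on the point and on finitely many
derivatives of $\psi$ at $x$, and $\hat\epsilon$ is linear in finitely many
derivatives of $\epsilon$. We call it a \emph{local consistent reduction} if
two conditions hold.
\begin{itemize}
\item[(C1)] If $\cE=0$ formally at $x$, then $\hat\cE=0$ formally at all
points over $x$.
\item[(C2)] If also $\delta_\epsilon\psi=0$ formally at $x$, then
$\delta_{\hat\epsilon}\hat\psi=0$ formally at those points.
\end{itemize}
Condition (C2) says that symmetries lift to symmetries, and it follows from
(L2). Condition (C1) is what one verifies in practice, by writing $\hat\cE$ as
a combination of $\cE$ and its derivatives. For analytic couplings it also
follows from the statement that every local solution lifts to a solution. The
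reason is that the field equations are formally integrable by Appendix
\ref{appB}, and every finite jet of a formally integrable analytic system is
the jet of a local solution \cite{Gold}.

Now consider the local bilinear form
\be
\cK[\epsilon;h]=\pi_*\hat\cQ[\hat\epsilon;\hat h]\,.
\ee
Suppose that (\ref{three}) holds formally at $x$. By (C2), $d\hat\cJ$ vanishes
formally over $x$ for every variation. So $d\hat\cQ=\hat\cJ$ there, by
(\ref{poinc}). By (C1) and (F1), $\hat\cE$ vanishes on $\cR^r$ for large $r$.
The jet of $h$ is tangent to $\cR^r$, so $\hat\cE'(\hat h)$ vanishes over $x$
too. Hence $\hat\cJ=0$ over $x$, and $d\cK=0$ at $x$. The form $\cK$ is
admissible, and Theorem \ref{thUni} gives our main result.

\begin{theorem}\label{thCon}
For every local consistent reduction to a theory (\ref{Lag}) there is a
constant $c$ such that
\be
\oint_{\pi^{-1}(\Sigma)}\hat\cQ[\hat\epsilon;\hat h]
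=\oint_\Sigma\cQ[c\epsilon+\eta;h]
\label{main}
\ee
for all symmetric solutions, Killing parameters, linearized solutions and
closed surfaces, with $\eta$ as in Theorem \ref{thUni}. Whenever $\eta$ does
not contribute, and in particular for $D=4$, the charges (\ref{charge}) obey
$\hat G\,\hat Q[\hat\epsilon]=c\,G\,Q[\epsilon]$. If $c\neq0$, the single
identification $G=\hat G/c$ makes all of them equal.
\end{theorem}

One family of solutions with a nonzero charge suffices to compute $c$. The
theorem has content even when $Y$ is a point. For example, suppose that a
higher curvature theory in $D\geq4$ is solved by all Einstein metrics with a
given cosmological constant. Then its charges on these metrics are a fixed
multiple of those of Einstein gravity. This is familiar for constant curvature
backgrounds \cite{DT}, and here it holds on every Einstein background.

The best known sphere reductions need one further argument, because their
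ansatz is local for the field strength but not for its potential. Consider
\be
\hat L=\hat R\,\hat*1-\frac12\hat F\wedge\hat*\hat F
-\frac\kappa6\hat A\wedge\hat F\wedge\hat F\,,
\label{LFR}
\ee
where $\hat F=d\hat A$ is a $D$-form, and $\kappa=0$ unless $(D,n)=(4,7)$. Let
$Y$ have the real cohomology of $S^n$, with $n\geq D$. We assume that
$\hat g$, $\hat F$ and $\hat\xi$ are given by a local ansatz. Condition (C1)
now includes $d\hat F=0$, and (C2) means
$\cL_{\hat\xi}\hat g=\cL_{\hat\xi}\hat F=0$. We call this a reduction of
\emph{Freund-Rubin type}.

Put $P=i_{\hat\xi}\hat A+\hat\lambda$. For a Killing parameter,
\be
dP=-i_{\hat\xi}\hat F\,,\qquad d\,\delta\hat A=\delta\hat F\,.
\label{PA}
\ee
The kinetic term of $\hat F$ contributes $-\delta\hat A\wedge\hat*\hat F$ to
$\hat\Theta$ and $-P\wedge\hat*\hat F$ to the Noether potential. The
Chern-Simons term contributes $-\frac\kappa2P\wedge\hat F\wedge\hat F$ to
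$\hat S$, and hence $-\kappa\,d(P\wedge\hat F\wedge\delta\hat A)$ to the
current (\ref{defJ}). With $\hat\cQ_R$ the Einstein-Hilbert part, we obtain
\be
\hat\cQ=\hat\cQ_R-P\wedge\Pi
+(-1)^{D-1}\delta\hat A\wedge i_{\hat\xi}\hat*\hat F\,,\qquad
\Pi=\delta(\hat*\hat F)+\kappa\hat F\wedge\delta\hat A\,.
\label{QFR}
\ee
See \cite{Holl,DHS} for such charges in ten and eleven dimensions. The field
equation $d\hat*\hat F=-\frac\kappa2\hat F\wedge\hat F$ and its linearization
show that $\Pi$ and $i_{\hat\xi}\hat*\hat F+\kappa P\wedge\hat F$ are closed.
Adding exact forms to $P$ or $\delta\hat A$ therefore changes $\hat\cQ$ only
by an exact form.

Call a form on $\hat M$ \emph{basic} if it is pulled back from $M$. Appendix
\ref{appC} constructs a field-independent linear operator $H$, which preserves
locality in $x$, with the following property:
\be
d\alpha\ \mbox{basic}\quad\Longrightarrow\quad\alpha-dH\alpha\ \mbox{basic}.
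\label{Hprop}
\ee
This holds if $\deg\alpha<n$, and also if $\deg\alpha=n$ and $\pi_*\alpha=0$.

We first note that the fluxes through $Y$ cannot vary. If $n=D$, then
$\pi_*\hat F$ is a function on $\cR$ with zero total derivative. By (F3) it is
a constant, so $\pi_*\delta\hat F=0$. The same argument applies to
\be
\Phi=\pi_*\Big(\hat*\hat F+\frac\kappa2\,H\hat F\wedge\hat F\Big)\,.
\ee
Indeed, $d\Phi=-\frac\kappa2\pi_*[(\hat F-dH\hat F)\wedge\hat F]$, which
vanishes because the first factor is basic and $4<7$. An integration by parts
on $Y$ turns $\delta\Phi=0$ into
\be
\pi_*\big[\delta(\hat*\hat F)+\kappa\hat F\wedge H\delta\hat F\big]=0\,.
\label{flux}
\ee

By (\ref{Hprop}), there are closed forms $\beta$ and $\omega$ on $M$ with
$i_{\hat\xi}\hat F=dHi_{\hat\xi}\hat F+\pi^*\beta$ and
$\delta\hat F=dH\delta\hat F+\pi^*\omega$. A second use of (\ref{Hprop}) shows
that, up to exact forms, the general solution of (\ref{PA}) is
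\be
P=-Hi_{\hat\xi}\hat F+\pi^*P_0\,,\quad
\delta\hat A=H\delta\hat F+\pi^*a_0\,,\qquad
dP_0=-\beta\,,\quad da_0=\omega\,.
\ee
Such $P_0$ and $a_0$ exist as formal power series at any point. They also
exist on a tubular neighbourhood of $\Sigma$, which has no cohomology in
degrees $D-1$ and $D$.

These two forms are the only nonlocal quantities, and both drop out of
$\pi_*\hat\cQ$. In (\ref{QFR}), $\pi^*a_0$ multiplies a form of degree $n-1$,
whose fibre integral is zero. The contribution of $P_0$ is
$-P_0\wedge\pi_*\Pi$, which is zero by (\ref{flux}). So $\pi_*\hat\cQ$ equals,
up to an exact form, the local form obtained by omitting $P_0$ and $a_0$. This
local form is admissible, since on formal solutions it is the fibre integral
of the closed form (\ref{QFR}). Theorem \ref{thUni} applies again.

\begin{theorem}\label{thFR}
The conclusions of Theorem \ref{thCon} hold for every reduction of
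Freund-Rubin type to a theory (\ref{Lag}). The result is independent of the
choice of globally defined solutions $P$ and $\delta\hat A$ of (\ref{PA}) near
$\pi^{-1}(\Sigma)$.
\end{theorem}

\section{Examples: conserved charges under reductions on
spheres}\label{secEx}

As a first application, we take eleven-dimensional supergravity, which is
(\ref{LFR}) with $\kappa=1$. It has a consistent reduction on $S^7$ to $SO(8)$
gauged supergravity \cite{dWN,HS,Var}. The bosonic Lagrangian of the latter,
with $70$ scalars and $28$ vectors, is of the form (\ref{Lag}). The metric
$\hat g$ and the four-form $\hat F$ are given in \cite{Var} as local
$SO(8)$-covariant expressions in these fields. The vector $\hat\xi$ is $\xi$
plus the rotation of $S^7$ defined by $\lambda$. The reduction is therefore of
Freund-Rubin type.

To find $c$, we use the Schwarzschild-AdS family. Its uplift is a direct
product with the round sphere, and $\hat F$ is a constant multiple of
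$\vol_4$. Both $P$ and $\delta\hat A$ can be taken basic, so only $\hat\cQ_R$
contributes. For a direct product, its fibre integral is the volume of the
sphere times the four-dimensional potential. Thus $c={\rm Vol}(S^7)$, and
\be
\hat Q[\hat\epsilon]=Q[\epsilon]\,,\qquad
G_{(4)}=\frac{\hat G_{(11)}}{{\rm Vol}(S^7)}\,.
\label{S7}
\ee
This holds for every Killing parameter along every path of symmetric solutions
of the full $SO(8)$ theory. In particular, the mass and angular momentum are
preserved, and the angular momenta on $S^7$ are the electric charges.

The same argument applies to the reduction of type IIB supergravity on $S^5$
that keeps the $SO(6)$ vectors and $20$ scalars \cite{CLPST,BHS}. There the
ten-dimensional charges are defined as usual by (\ref{LFR}), with $\kappa=0$
and $\hat F=F_{(5)}/\sqrt2$, and self-duality is imposed on the solutions. The
charges agree, with $G_{(5)}=\hat G_{(10)}/{\rm Vol}(S^5)$.

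We can test (\ref{S7}) on a charge that was not used to fix $c$. For a unit
sphere, the minimal subsector is \cite{GV}
\be
d\hat s^2=ds_4^2+e^2+ds^2(\mathbb{CP}^3)\,,\qquad
\hat F=6\,\vol_4-*F\wedge J\,.
\ee
Here $J$ is the K\"ahler form, $e=dz+\rho+A$ and $d\rho=2J$. The
four-dimensional Lagrangian is $L=(R+24)*1-2F\wedge*F$. Substituting the
ansatz into the first two terms of (\ref{LFR}) gives instead $c$ times
$(R+60)*1+F\wedge*F$, so this is not a reduction of the Lagrangian.

Take $\xi=0$ and $\lambda=1$. Then $\hat\xi=\p_z$, and in four dimensions
$\cQ=-4\,\delta(*F)$. In eleven dimensions we may take $P=0$ and, up to a
basic form, $\delta\hat A=-\frac12\delta(*F)\wedge e$. With
$\vol_7=\frac16e\wedge J^3$, we have
$i_{\hat\xi}\hat*\hat F=-J^3+\frac12F\wedge J^2$. The last term of $\hat\cQ$
in (\ref{QFR}) thus integrates to $-3c\,\delta(*F)$. The Einstein-Hilbert term
alone reduces to $c$ times $(R+42)*1-\frac12F\wedge*F$, so by Theorem
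\ref{thLag} it contributes $-c\,\delta(*F)$. The sum is $c\,\cQ$, as
predicted. The same split between metric and flux is known for the
Kaluza-Klein gauge coupling \cite{BGIW}.

Finally, we show that the condition $D\geq4$ cannot be removed. Consider the
five-dimensional theory
\be
\hat L=\hat R\,\hat*1-\frac12\hat F\wedge\hat*\hat F
+\alpha\,\hat F\wedge{\rm tr}\Big(\hat\Gamma\wedge d\hat\Gamma
+\frac23\hat\Gamma\wedge\hat\Gamma\wedge\hat\Gamma\Big)\,,
\ee
with $\hat F$ a two-form and $\alpha\neq0$. Take the ansatz
\be
d\hat s^2=ds_3^2+r_0^2\,d\Omega_2^2\,,\qquad
\hat F=\sqrt3\,r_0\,\vol_{S^2}\,,
\ee
where $\vol_{S^2}$ is the area form of the unit sphere. For $\alpha=0$, the
field equations reduce to $R_{\mu\nu}=-g_{\mu\nu}/(2r_0^2)$. Such a metric has
constant curvature, so $\hat F$ and the five-dimensional curvature are
covariantly constant. The $\alpha$ term adds to the field equations only a
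covariant derivative of their product and the Pontryagin form. Both vanish
here. The ansatz is thus a local consistent reduction to three-dimensional
Einstein gravity for every $\alpha$.

On the other hand, $\pi_*\hat L$ is the Lagrangian of topologically massive
gravity. By Theorem \ref{thLag}, the five-dimensional charges are those of
that theory. There a nonrotating BTZ black hole has an angular momentum
proportional to its mass and to the Chern-Simons coupling \cite{MCL,OST}. In
Einstein gravity its angular momentum is zero. So no constant $c$ satisfies
(\ref{main}).

\section{Conclusions and discussions}\label{secEnd}

In the present work, we have extended the invariance of the ADT charges from
circle reductions of particular Lagrangians to two general classes of
reductions.

First, for reductions performed in the Lagrangian, the currents agree off
shell for arbitrary matter and higher curvature terms. Second, in the theories
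(\ref{Lag}), locality and conservation alone determine the charges of exact
symmetries, up to one constant and the closed higher-form parameters. Third,
consistency of the field equations is therefore enough to preserve the charges
in $D\geq4$, though not in $D=3$. In practice, the ten- or eleven-dimensional
charges of the uplifted solutions in section \ref{secEx} can be computed
without using the uplift formulae.

Several cases lie outside Theorems \ref{thUni}--\ref{thFR}. The
lower-dimensional theory has two derivatives and no massive or self-dual
forms, so the maximal gauged supergravities in five and seven dimensions are
covered only in sectors without such forms. Ans\"atze that are local only for
the field strengths have been treated for reductions of Freund-Rubin type, but
not for internal spaces with further cohomology. We have also not considered
variations of magnetic charges, or symmetries that are only asymptotic.

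\appendix

\section{Polynomial solutions of the field equations with frozen
coefficients}\label{appA}

In this appendix, we study the highest-derivative part of the field equations
of (\ref{Lag}). In coordinates, a source is a collection of densities
$s=(s^{\mu\nu},s_i,s_a^{\mu_1\cdots\mu_{p_a}})$. We put
$\Div s=(\p_\mu s^{\mu\nu},\p_\mu s_a^{\mu\cdots})$. The term $L_{\rm top}$
contributes no second derivatives to $\cE$, because $d^2=0$. Thus
\be
\cE=\sigma^{\mu\nu}(\psi)\,\p_\mu\p_\nu\psi+\cE_1(\psi,\p\psi)\,,\qquad
\cN(s)=T(\psi)\,\Div s+T_0(\psi,\p\psi)\,s\,.
\label{struct}
\ee
The matrix $T$ is invertible. Indeed, by (\ref{internal}) it is triangular
when the parameters are ordered by decreasing form degree, with $\xi$ last,
and its diagonal blocks are nonzero multiples of the identity or of the
metric.

Fix the values of the fields, and let $\sigma=\sigma^{\mu\nu}\p_\mu\p_\nu$ and
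$\Box=g^{\mu\nu}\p_\mu\p_\nu$ be the resulting operators with constant
coefficients. Up to nonzero factors, $\sigma$ has three diagonal blocks. On
the metric it is the linearized Einstein tensor of flat space. On the scalars
it is $X_{ij}\Box$. On the potentials, with sources written as
$(D-p_a)$-forms, it is the composition of
\be
\tilde u^a=u^a+\sum_bu^b\wedge U^a_b\,,\quad
\tilde s_a=(-1)^{p_a}\sum_b\gamma_{ab}\,d*d\tilde u^b\,,\quad
(\sigma u)_b=\tilde s_b+\sum_aU^a_b\wedge\tilde s_a\,.
\ee
The first and last maps are invertible, being triangular. The last one and its
inverse preserve closed forms, since $U^a_b$ is now constant. In particular,
$\Div\sigma u=0$ for all $u$.

Consider polynomials that depend only on $x^1,\dots,x^m$, while tensor indices
still take all $D$ values. Let $\fs_r$ be the space of such polynomials $u$
that are homogeneous of degree $r$ and satisfy $\sigma u=0$. We prove two
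statements.
\begin{itemize}
\item[(A1)] If $m\geq D-2$, every homogeneous polynomial source with
$\Div s=0$ equals $\sigma u$ for a homogeneous polynomial $u$ in the same
variables.
\item[(A2)] If $m\geq D-1$, the map $\p_m:\fs_{r+1}\to\fs_r$ is onto for all
$r\geq0$.
\end{itemize}

We begin with (A1). Here $m\geq2$, and a Lorentzian metric has no totally null
two-plane. So $\Box$ is a nonzero operator in these $m$ variables, whatever
their causal character. It is onto on polynomials, because its transpose is
multiplication by a nonzero quadratic form. This settles the scalars.

For the potentials, it suffices to solve the flat Maxwell equation with a
divergence-free antisymmetric source of rank $p\leq m-1$. Fix those indices of
the source that exceed $m$. What remains is a divergence-free antisymmetric
tensor on $\mathbb{R}^m$ of rank at most $m-1$. It is dual to a closed form of
positive degree, so the Poincar\'e lemma gives
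\be
s^{\mu_1\cdots\mu_p}=\p_\nu\chi^{\nu\mu_1\cdots\mu_p}
\label{super}
\ee
with $\chi$ antisymmetric and polynomial in the same variables. Write
$\chi=\Box\chi'$ and put
$u^{\mu_1\cdots\mu_p}=\p_\nu\chi'^{\,\nu\mu_1\cdots\mu_p}$. Then $u$ is
divergence-free, so the Maxwell operator acts on it as $\Box$, and $\Box u=s$.

For the metric, we use (\ref{super}) twice with $p=1$. First,
$s^{\mu\nu}=\p_\rho\chi^{\rho\mu|\nu}$ with $\chi$ antisymmetric in
$\rho\mu$. By the symmetry of $s$, the tensor
$b^{\rho|\mu\nu}=\chi^{\rho\mu|\nu}-\chi^{\rho\nu|\mu}$ is divergence-free in
$\rho$. So $b^{\rho|\mu\nu}=\p_\kappa\tau^{\kappa\rho|\mu\nu}$, with $\tau$
antisymmetric in each pair. The identity
$2\chi^{\rho\mu|\nu}=b^{\rho|\mu\nu}+b^{\mu|\nu\rho}+b^{\nu|\mu\rho}$ gives
\be
s^{\mu\nu}=\frac12\p_\rho\p_\kappa
\big(\tau^{\kappa\mu|\nu\rho}+\tau^{\kappa\nu|\mu\rho}\big)\,.
\ee
The right-hand side is symmetric and divergence-free for any such $\tau$.
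Replace $\tau$ by $\tau'$, where $\Box\tau'=\tau$. This gives a symmetric
divergence-free $\bar u$ with $\Box\bar u=s$. The perturbation whose trace
reverse is $-2\bar u$ has linearized Einstein tensor $s$. This proves (A1).
The restrictions $D\geq4$ and $p_a\leq D-3$ are exactly what (\ref{super})
requires when $m=D-2$.

For (A2), let $u\in\fs_r$ and put $w_0=\int_0^{x^m}u\,dx^m$. Then
$\p_m\sigma w_0=\sigma u=0$. So $\sigma w_0$ is a divergence-free source in
$m-1\geq D-2$ variables. By (A1) it equals $\sigma w_1$, with $w_1$
homogeneous of degree $r+1$ and independent of $x^m$. Hence
$w=w_0-w_1\in\fs_{r+1}$ and $\p_mw=u$.

\section{The spaces of formal solutions}\label{appB}

In this appendix, we prove (F1)--(F3). We treat $\cR_\epsilon$, using Appendix
\ref{appA} with $m=D-1$. For $\cR$, one takes $m=D$ and omits the conditions
that involve $\epsilon$. We put the base point at $x=0$ and write $O(k)$ for
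terms of degree at least $k$.

The space $\cR^0_\epsilon$ is the product of the ball with the space of field
values, which is connected. Let $r\geq1$, and let $\psi$ represent a point of
$\cR^{r-1}_\epsilon$. Then $\cE=O(r-2)$ and $\delta_\epsilon\psi=O(r-1)$.
Adding to $\psi$ a homogeneous polynomial $u$ of degree $r$ has the effect
\be
\delta_\epsilon\psi\to\delta_\epsilon\psi+\p_Du+O(r)\,,\qquad
\cE\to\cE+\sigma u+O(r-1)\,.
\label{shift}
\ee
By an integration in $x^D$, we first arrange that
$\delta_\epsilon\psi=O(r)$. For $r=1$ nothing more is needed. For $r\geq2$,
write $\cE=s+O(r-1)$ with $s$ homogeneous of degree $r-2$. The terms of degree
$r-3$ in (\ref{covE}) give $\p_Ds=0$. Those in $\cN(\cE)=0$ give $\Div s=0$,
by (\ref{struct}). By (A1), there is a $u$ with $\p_Du=0$ and $\sigma u=-s$.
Adding it gives a point of $\cR^r_\epsilon$.

So the projection $\cR^r_\epsilon\to\cR^{r-1}_\epsilon$ is onto. By
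(\ref{shift}), its fibres are the solution sets of inhomogeneous linear
systems with smooth coefficients and kernel $\fs_r$. By (A1), the image of
$\sigma$ does not depend on the field values, so $\dim\fs_r$ is constant. By
induction, $\cR^r_\epsilon$ is a smooth affine bundle over
$\cR^{r-1}_\epsilon$, modelled on $\fs_r$. For $\cR$, this is formal
integrability in the sense of \cite{Gold}.

Next, any vector annihilated by the differentials of the defining equations is
tangent to $\cR^r_\epsilon$. Indeed, by induction its projection is tangent to
$\cR^{r-1}_\epsilon$. Subtracting a tangent vector with the same projection
leaves an element of $\fs_r$, which is tangent to the fibre. This applies to
the total derivative $\p_\mu$ at a point of $\cR^{r+1}_\epsilon$, so total
derivatives are well defined. Applied to $\cR$, it identifies
$\ker\cE'_{r-2}$ with the tangent vectors of $\cR^r$ that do not move the base
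point. This proves (F1).

It also shows that $\cE'_j$ has constant rank. Elements of its kernel extend
to all orders, because the projections $\cR^{r+1}\to\cR^r$ are submersions.
Linearizing the Bianchi identities at a formal solution gives
${\rm im}\,\cE'_j\subset\ker\cN_j$. Conversely, let $s\in\ker\cN_j$, and let
$s_k$ be its lowest nonzero homogeneous part, with $k\leq j$. By
(\ref{struct}), $\Div s_k=0$, so $s_k=\sigma u$ by (A1). Then $s-\cE'(u)$ lies
in $\ker\cN_j$ and is $O(k+1)$. Repeating this proves
${\rm im}\,\cE'_j=\ker\cN_j$. Hence $\cN_j$ has constant rank too, and (F2)
follows.

Finally, let $f$ have order $r\geq0$. Move along a fibre of
$\cR^{r+1}_\epsilon\to\cR^r_\epsilon$ by $w\in\fs_{r+1}$. By the chain rule,
$\p_mf$ changes by the derivative of $f$ in the direction $\p_mw\in\fs_r$. If
$\p_mf$ has order $r$, this change is zero. By (A2), $f$ then has zero
derivative in every direction of $\fs_r$. These directions span the tangent
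spaces of the fibres of $\cR^r_\epsilon\to\cR^{r-1}_\epsilon$, or of the space
of field values if $r=0$. Those fibres are connected, so $f$ has order $r-1$.
This proves (F3).

\section{The operator $H$}\label{appC}

In this appendix, we prove (\ref{Hprop}) by the standard filtration argument
for forms on a fibre bundle. Fix a horizontal distribution on $\hat M$ and a
Riemannian metric on the fibres, both independent of the fields. Let
$\alpha^{(k)}$ be the part of a form $\alpha$ with $k$ vertical indices. The
exterior derivative raises $k$ by at most one, and the part that does so is
the derivative $d_Y$ along the fibre. Hodge theory on the fibres gives a
linear operator $H_Y$ with $d_YH_Y\beta=\beta$ for every $d_Y$-exact $\beta$.
Define
\be
\alpha_n=\alpha\,,\qquad
\alpha_{k-1}=\alpha_k-dH_Y\alpha_k^{(k)}\,,\qquad
H\alpha=\sum_{k=1}^nH_Y\alpha_k^{(k)}\,.
\ee
The operator $H$ is linear and involves finitely many derivatives along $M$.
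It therefore preserves locality in $x$, and it also acts on formal power
series in $x$.

Let $d\alpha$ be basic, and suppose that $\alpha_k$ has at most $k\geq1$
vertical indices. Since $d\alpha_k=d\alpha$, the form $\alpha_k^{(k)}$ is
$d_Y$-closed. For $k<n$ it is $d_Y$-exact, because $H^k(Y,\mathbb{R})=0$. For
$k=n$ it is zero if $\deg\alpha<n$, and $d_Y$-exact if $\deg\alpha=n$ and
$\pi_*\alpha=0$. So $\alpha_{k-1}$ has at most $k-1$ vertical indices. At the
end, $\alpha_0=\alpha-dH\alpha$ has no vertical indices and satisfies
$d_Y\alpha_0=0$. As $Y$ is connected, $\alpha_0$ is basic.

\end{document}
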